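\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\title[On the reducedness of spherical Schubert schemes]
{On the reducedness of some spherical Schubert schemes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

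\begin{abstract}
Finkelberg and Mirkovi\'c proposed to describe spherical Schubert varieties
in the affine Grassmannian by bounds on poles. Kamnitzer, Muthiah and Weekes
showed that for $SL_n$ these bounds define a reduced scheme when the coweight
has the form $a\varpi_i+b\varpi_{i+1}$. We give a short proof of their
theorem, valid over any field. It rests on one explicit polynomial and the
pigeonhole principle, and it quotes no theorem on the singularities or
Frobenius splitting of Schubert varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spherical Schubert varieties and their equations}

Let $G$ be a reductive group and let $\Gr=G((t))/G[[t]]$ be its affine
Grassmannian. A dominant coweight $\lambda$ determines two closed subschemes
of $\Gr$. One is the spherical Schubert variety $\overline{\Gr^\lambda}$, the
reduced closure of the $G[[t]]$-orbit of $t^\lambda$. The other is the scheme
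$\overline{\Y^\lambda}$ of Finkelberg and Mirkovi\'c \cite{FM}, which
parametrizes loops whose pole in each irreducible representation is no worse
than that of $t^\lambda$. The two have the same points, so they agree exactly
when $\overline{\Y^\lambda}$ is reduced. This was conjectured to hold in
general, but Besson, Hong and Yu \cite{BHY} have found counterexamples in
every type other than $A$ and $C$.

\subsection{The reducedness theorem}

The purpose of this paper is to give an elementary proof of the main theorem
of Kamnitzer, Muthiah and Weekes \cite{KMW}.

\begin{Theorem}\label{th:intro}
Let $G=SL_n$, and let $\lambda$ be a dominant coweight of the form
$a\varpi_i+b\varpi_{i+1}$. Then $\overline{\Y^\lambda}$ is reduced, and so
$\overline{\Y^\lambda}=\overline{\Gr^\lambda}$.
\end{Theorem}

\noindent Here $1\le i\le n-1$ and $\varpi_n=0$, so every dominant coweight
of $SL_2$ or $SL_3$ is allowed. The theorem is stated over $\CC$ in
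\cite{KMW}. Our argument works over any field, and on every component of the
affine Grassmannian of $GL_n$, so $a\varpi_i+b\varpi_{i+1}$ need not lie in
the coroot lattice (Theorem \ref{th:main}).

\subsection{Earlier proofs}

The proof in \cite{KMW} begins with the multiples of $n\varpi_1$. For these,
the dimension formula for orbits shows that $\overline{\Y^\lambda}$ is a
local complete intersection, hence Cohen-Macaulay, and a tangent space
computation shows that it is generically reduced. The other coweights are
reached through the diagram automorphism, a Beilinson-Drinfeld degeneration,
and the theorem that Kac-Moody Schubert varieties are compatibly Frobenius
split.

Kamnitzer, Muthiah, Weekes and Yacobi \cite{KMWY} later treated all dominant
coweights of $SL_n$ over $\CC$, using Weyman's theorem \cite{W} on the
equations of nilpotent orbit closures. We do not reprove that extension. The
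work closest to ours is that of Muthiah, Weekes and Yacobi \cite[\S 3]{MWY},
who streamlined the method of \cite{KMW} in their proof of a conjecture of
Pappas and Rapoport. Their argument still takes two results as input: the
complete intersection case above, and the Frobenius splitting of Schubert
varieties.

From \cite{KMW} and \cite{MWY} we keep the idea of intersecting a bound on a
matrix with a bound on its inverse, and of using Frobenius to see that the
intersection is reduced. Our contribution is that both inputs can be replaced
by a direct calculation with a single polynomial. Apart from the definition
of $\overline{\Y^\lambda}$, we use only textbook algebra, chiefly Smith
normal form, generic freeness, and the fact that a reduced algebra over a
perfect field stays reduced under field extension.

\subsection{Overview}

In Section \ref{sec:setup} we write down a ring $A=B/(I+J)$, where $B$ is a
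localized polynomial ring, $I$ bounds a matrix of power series, and $J$
bounds its determinant and its inverse. In Section \ref{sec:splitting} we
construct, in characteristic $p$, an additive map $\phi$ with $\phi(u^p)=u$.
In Section \ref{sec:calculations} we show that $\phi$ preserves $I$ and $J$.
This comes from one pigeonhole lemma, applied first to the matrix and then to
a Schur complement. It follows that $A$ is reduced, and in Section
\ref{sec:conclusion} we deduce the theorem.

\section{Orbit closures and matrices of power series}\label{sec:setup}

\subsection{Notation}

Fix $n\ge2$ and a field $\kk$. The letter $R$ denotes a commutative
$\kk$-algebra. A matrix over $R((t))$ is \emph{integral} if its entries lie
in $R[[t]]$. If $y$ is a power series, or a matrix of them, then $y^{(s)}$ is
its coefficient of $t^s$. For a square matrix $Y$ over $R[[t]]$, we write
\begin{itemize}
\item $\delta_k(Y)$ for the lower left $k\times k$ minor of $Y^{(0)}$, with
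$\delta_0(Y)=1$;
\item $\fa_\ell(Y)$ for the ideal of $R$ generated by the entries of
$Y^{(0)},\dots,Y^{(\ell-1)}$.
\end{itemize}

A dominant coweight of $GL_n$ is a sequence of integers
$\lambda=(\lambda_1\ge\dots\ge\lambda_n)$. We put
$|\lambda|=\sum_j\lambda_j$ and $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$.
Let $\mathcal X$ be the set of those $\lambda$ such that, for some
$1\le i\le n-1$,
\[
\lambda_1=\dots=\lambda_i\qquad\text{and}\qquad
\lambda_{i+2}=\dots=\lambda_n .
\]
Modulo the centre, these are exactly the coweights
$a\varpi_i+b\varpi_{i+1}$ with $a,b\in\ZZ_{\ge0}$.

\subsection{The modular description}

An $R$-point of the affine Grassmannian of $GL_n$ is a lattice in $R((t))^n$.
A lattice is a finitely generated projective $R[[t]]$-module, so it is free
as soon as it is free modulo $t$. Zariski locally on $\Spec R$, it therefore
has the form $gR[[t]]^n$ with $g\in GL_n(R((t)))$. By definition, this
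lattice is a point of $\overline{\Y^\lambda}$ when
\begin{equation}\label{eq:FM}
t^{\langle\lambda^*,\nu^\vee\rangle}\rho_{\nu^\vee}(g)\
\text{ is integral for every dominant weight }\nu^\vee,
\end{equation}
where $\rho_{\nu^\vee}$ is the irreducible representation of $GL_n$ of
highest weight $\nu^\vee$. For the standard representation, its dual, and
$\det^{\pm1}$, these conditions read
\begin{equation}\label{eq:three}
t^{-\lambda_n}g\ \text{ and }\ t^{\lambda_1}g^{-1}\ \text{ are integral},
\qquad \det g\in t^{|\lambda|}R[[t]]^\times .
\end{equation}
When $|\lambda|=0$, the last condition says that the lattice has a basis of
determinant $1$. In that case $\overline{\Y^\lambda}$ is the scheme attached
to $SL_n$ in \cite[\S 2.3]{KMW}.

\begin{Lemma}\label{lem:points}
Let $\lambda\in\mathcal X$. If $R=\KK$ is a field, then \eqref{eq:three}
implies \eqref{eq:FM}.
\end{Lemma}

\begin{proof}
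Both conditions are invariant under left and right multiplication by
$GL_n(\KK[[t]])$. By Smith normal form, we may take $g=t^\mu$ with $\mu$
dominant. Then \eqref{eq:three} says that $|\mu|=|\lambda|$ and that
$\lambda_1\ge\mu_j\ge\lambda_n$ for all $j$. Thus $\mu_j\le\lambda_j$ for
$j\le i$, and $\mu_j\ge\lambda_j$ for $j\ge i+2$. It follows that
$\mu_1+\dots+\mu_k\le\lambda_1+\dots+\lambda_k$ for every $k$, that is,
$\mu\le\lambda$. The order of the pole of $\rho_{\nu^\vee}(t^\mu)$ is
therefore
$\langle\mu^*,\nu^\vee\rangle\le\langle\lambda^*,\nu^\vee\rangle$.
\end{proof}

\subsection{A ring of matrices}\label{sec:ring}

Multiplying lattices by $t^k$ identifies $\overline{\Y^\lambda}$ with the
scheme for $\lambda+(k,\dots,k)$, and this shift adds $k$ to
$|\lambda|-(n-1)\lambda_1$. So we may assume that
$|\lambda|=(n-1)\lambda_1$, and we do so from now on. Put
\[
c=\lambda_1,\qquad e=\lambda_n,\qquad m=|\lambda|=(n-1)c .
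\]
Then $e=\sum_{j<n}(\lambda_1-\lambda_j)\ge0$, and we have $0\le c\le m$ and
$ne\le m$.

Let $S=\kk[x_{jk}^{(s)}:1\le j,k\le n,\ s\ge0]$, and let $X$ be the matrix
with entries $\sum_s x_{jk}^{(s)}t^s$. Write $d_s=(\det X)^{(s)}$. In the
ring $B=S[1/d_m]$, consider the ideals
\[
I=\fa_e(X),\qquad J=(d_0,\dots,d_{m-1})+\fa_{m-c}(\adj X),
\]
where $\adj$ is the adjugate. By Cramer's rule, a homomorphism $B/J\to R$ is
the same thing as a matrix $x$ over $R((t))$ such that
\begin{equation}\label{eq:J}
\det x\in t^mR[[t]]^\times,\qquad
x\ \text{ and }\ t^cx^{-1}\ \text{ are integral}.
\end{equation}
Hence the ring
\[
A=B/(I+J)
\]
represents the matrices satisfying \eqref{eq:three}. Our task is to show that
$A$ is reduced.

\section{An explicit Frobenius splitting}\label{sec:splitting}

In this section and the next, $\kk=\FF_p$. Define
\[
f=\delta_1(X)\cdots\delta_{n-1}(X)\cdot d_0\,d_1\cdots d_{m-1}\ \in S .
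\]

\begin{Lemma}\label{lem:tau}
There is an additive map $\tau:S\to S$ such that $\tau(f^{p-1})=1$ and
$\tau(u^pv)=u\,\tau(v)$ for all $u,v\in S$.
\end{Lemma}

\begin{proof}
Call $ns+k-j$ the \emph{level} of $x_{jk}^{(s)}$. Define the \emph{cost} of a
monomial to be the sum of the squares of the levels of its variables, counted
with multiplicity.

Each monomial of $d_s$ consists of $n$ distinct variables of average level
$s$. There are exactly $n$ variables of level $s$, one in each row and each
column, and their product occurs in $d_s$ with coefficient $\pm1$. By strict
convexity of the square, it is the unique cheapest monomial of $d_s$.
Likewise, each monomial of $\delta_k(X)$ consists of $k$ distinct variables
of average level $k-n$. The unique cheapest one is the diagonal term of the
minor, which is the product of all the variables of level $k-n$.

Different factors of $f$ give different levels. So $f$ has a unique cheapest
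monomial $M$, which is squarefree and has coefficient $\pm1$. In particular
$M^{p-1}$ has coefficient $1$ in $f^{p-1}$.

Let $\tau$ be the linear map that sends $M^{p-1}N^p$ to $N$ for each monomial
$N$, and kills all other monomials. Since the exponents of $M^{p-1}$ are less
than $p$, a monomial survives exactly when its exponents are congruent modulo
$p$ to those of $M^{p-1}$. This gives $\tau(u^pv)=u\,\tau(v)$ for monomials,
and hence in general. Finally, $f^{p-1}$ is homogeneous of the same degree as
$M^{p-1}$, so none of its other monomials survives. Thus $\tau(f^{p-1})=1$.
\end{proof}

Extend $\tau$ to the fraction field of $S$ by $\tau(v/u^p)=\tau(v)/u$, and
put
\[
\phi(u)=\tau(f^{p-1}u).
\]
The map $\phi$ is additive, preserves every localization of $S$, and
satisfies $\phi(u^p)=u$. An ideal $K$ in a localization of $S$ is called
\emph{compatible} if $\phi(K)\subset K$. Write $K^{[p]}$ for the ideal
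generated by the $p$th powers of elements of $K$. We need three immediate
facts.
\begin{enumerate}
\item[(a)] A sum of compatible ideals is compatible.
\item[(b)] A compatible ideal is radical, because $u^p\in K$ gives
$u=\phi(u^p)\in K$.
\item[(c)] We have $\tau(K^{[p]})\subset K$. So if
$f^{p-1}K\subset K^{[p]}$, then $K$ is compatible.
\end{enumerate}

This formalism is due to Mehta and Ramanathan \cite{MR} and to Fedder
\cite{Fe}. Producing a splitting from a squarefree leading term is the method
of \cite{LMP} and \cite{Kn}. Ko\v{s}ir and Sethuraman \cite[\S 3.1]{KS} found
that the $d_s$ have squarefree and pairwise coprime leading terms. Related
splittings for nilpotent matrices appear in \cite{MvdK} and \cite{JPS}.

\section{Matrix calculations}\label{sec:calculations}

\subsection{The bound on the matrix}

The next lemma is a weighted form of the principle that a splitting which
vanishes to maximal order along a subvariety is compatible with it
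\cite{LMP}.

\begin{Lemma}\label{lem:pigeon}
Let $Y=(y_{jk})$ be an $r\times r$ matrix over $R[[t]]$, let $w\in R[[t]]$,
and let $\ell\ge0$. Put
\[
F=\prod_{k=1}^{r-1}\delta_k(Y)\cdot\prod_{s=0}^{r\ell-1}(w\det Y)^{(s)} .
\]
Then $F^{p-1}\fa_\ell(Y)\subset\fa_\ell(Y)^{[p]}$.
\end{Lemma}

\begin{proof}
We may treat the coefficients of $Y$ and $w$ as indeterminates. Give
$y_{jk}^{(s)}$ the weight $\max(\ell-s,0)$, and give the coefficients of $w$
weight $0$. The variables of positive weight are the generators of
$\fa_\ell(Y)$, and their weights add up to
\[
W=r^2\,\frac{\ell(\ell+1)}2 .
\]
Every monomial of $\delta_k(Y)$ has weight $k\ell$, and every monomial of
$(w\det Y)^{(s)}$ has weight at least $r\ell-s$. So every monomial of $F$ has
weight at least
\[
\ell\,\frac{r(r-1)}2+\frac{r\ell(r\ell+1)}2=W .
\]
If $y$ is a variable of positive weight, then every monomial of $F^{p-1}y$
has weight greater than $(p-1)W$. Such a monomial must contain some variable
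of positive weight at least $p$ times.
\end{proof}

\begin{Corollary}\label{cor:I}
The ideal $I$ is compatible.
\end{Corollary}

\begin{proof}
Take $Y=X$, $w=1$ and $\ell=e$. Since $ne\le m$, the product $F$ divides $f$,
and (c) applies.
\end{proof}

\subsection{The bound on the inverse}

Let $z=x_{n1}^{(0)}$. Once $z$ is inverted, $J$ becomes an ideal of the same
kind as $I$, for a matrix of size $n-1$.

\begin{Lemma}\label{lem:schur}
The ideal $JB[1/z]$ is compatible.
\end{Lemma}

\begin{proof}
Let $w$ be the lower left entry of $X$, which is a unit of $B[1/z][[t]]$.
Subtracting multiples of the last row and of the first column, we transform
\[
X=\begin{pmatrix}P&Q\\ w&T\end{pmatrix}\qquad\text{into}\qquad
\begin{pmatrix}0&Y\\ w&0\end{pmatrix},\qquad Y=Q-Pw^{-1}T .
\]
These operations do not affect the determinant, the lower left minors, or the
conditions \eqref{eq:J}. So $\det X=\pm w\det Y$ and
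$\delta_k(X)=\pm z\,\delta_{k-1}(Y)$. As $m=(n-1)c$, we obtain
$f=\pm z^{n-1}F$, where $F$ is the product in Lemma \ref{lem:pigeon} for
$r=n-1$ and $\ell=c$. By that lemma and (c), it is enough to prove that
\[
JB[1/z]=\fa_c(Y).
\]

Modulo $J$, the matrix $t^cY^{-1}$ is integral, and its determinant
$t^m/\det Y$ is a unit power series. Hence its inverse $t^{-c}Y$ is integral,
which means that $\fa_c(Y)$ vanishes. Conversely, modulo $\fa_c(Y)$ we have
$Y=t^cY'$ with $Y'$ integral, and $\det X=\pm t^mw\det Y'$. Since $d_m$ is a
unit, $\det Y'$ is a unit power series. Hence $t^cY^{-1}=(Y')^{-1}$ is
integral and \eqref{eq:J} holds, which means that $J$ vanishes.
\end{proof}

\begin{Lemma}\label{lem:nzd}
The element $z$ is a nonzerodivisor in $B/J$.
\end{Lemma}

\begin{proof}
Put $K=(d_0,\dots,d_{c-1})\subset S$ and $\delta=\delta_{n-1}(X)$. Because
$nc-m=c$, the map $x\mapsto h=t^cx^{-1}$ sends the solutions of \eqref{eq:J}
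to integral matrices $h$ with $\det h\in t^cR[[t]]^\times$. It is a bijection
onto such matrices, natural in $R$, with inverse
\[
x=t^ch^{-1}=(t^{-c}\det h)^{-1}\adj h .
\]
We obtain an isomorphism $B/J\cong(S/K)[1/d_c]$, and by the displayed formula
it takes $z$ to $\pm\delta/d_c$. So it suffices to show that $\delta$ is a
nonzerodivisor in $S/K$.

Since $c\le m$, each generator of $K$ divides $f/\delta$, and therefore
$(f/\delta)^{p-1}K\subset K^{[p]}$. If $u\in S$ and $\delta u\in K$, then
\[
f^{p-1}u^p=(f/\delta)^{p-1}\,(\delta u)^{p-1}\,u\ \in K^{[p]} .
\]
Applying $\tau$ gives $u\in K$.
\end{proof}

\begin{Proposition}\label{prop:Fp}
For $\kk=\FF_p$, the ring $A$ is reduced.
\end{Proposition}

\begin{proof}
Lemma \ref{lem:nzd} says that $J=B\cap JB[1/z]$. The map $\phi$ preserves
$B$, and it preserves $JB[1/z]$ by Lemma \ref{lem:schur}, so $J$ is
compatible. By Corollary \ref{cor:I}, (a) and (b), the ideal $I+J$ is
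radical.
\end{proof}

\section{Reducedness of the Schubert schemes}\label{sec:conclusion}

We return to an arbitrary field $\kk$ by the usual spreading out argument.

\begin{Corollary}\label{cor:A}
The ring $A$ is reduced for every field $\kk$.
\end{Corollary}

\begin{proof}
The polynomial $d_m$ and the generators of $I$ and $J$ have integer
coefficients and involve finitely many variables. So $A$ is a polynomial ring
over $A_0\otimes\kk$, for a finitely generated $\ZZ$-algebra $A_0$ that does
not depend on $\kk$. Prime fields are perfect, so by Proposition
\ref{prop:Fp} only the case $\kk=\QQ$ remains.

Let $\fn$ be the nilradical of $A_0$. Generic freeness
\cite[Theorem 14.4]{E} states that a finitely generated $A_0$-module becomes
free over $\ZZ[1/D]$ after inverting a suitable integer $D>0$. Choose one $D$
for both $\fn$ and $A_0/\fn$, and a prime $p\nmid D$. Then $\fn/p\fn$ embeds
in $A_0/pA_0$ as an ideal of nilpotent elements, so it is zero by Proposition
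\ref{prop:Fp}. The free module $\fn[1/D]$ is therefore zero, and
$A_0\otimes\QQ$ is reduced.
\end{proof}

Theorem \ref{th:intro} is the case $|\lambda|=0$ of the following statement.

\begin{Theorem}\label{th:main}
Over any field, $\overline{\Y^\lambda}$ is reduced for every
$\lambda\in\mathcal X$, and it is defined by the conditions \eqref{eq:three}
alone.
\end{Theorem}

\begin{proof}
Normalize $\lambda$ as in Section \ref{sec:ring}. For the universal matrix
over $A$, the conditions \eqref{eq:FM} ask that certain elements of $A$
vanish. By Lemma \ref{lem:points}, these elements vanish in every residue
field of $A$. They are thus nilpotent, and so they are zero by Corollary
\ref{cor:A}. Hence \eqref{eq:FM} and \eqref{eq:three} are equivalent over
every $R$.

We now have a morphism $\pi:\Spec A\to\overline{\Y^\lambda}$, sending a
matrix to the lattice spanned by its columns. Cover $\overline{\Y^\lambda}$
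by affine open sets $U$ on which the universal lattice has a basis. A basis
is a section of $\pi$ over $U$, so $\cO(U)$ embeds in $\cO(\pi^{-1}(U))$.
The latter ring is reduced by Corollary \ref{cor:A}.
\end{proof}

\begin{Remark}
For $2\le k\le n$, take the $\lambda\in\mathcal X$ with $|\lambda|=0$,
$\lambda_1=k-1$ and $\lambda_n=-1$. On the open big cell, the conditions
\eqref{eq:three} say that $g=1-Ct^{-1}$ for a constant matrix $C$ with
$\det(t-C)=t^n$ and $C^k=0$. So these equations define a reduced scheme over
any field. This recovers the conjecture of Pappas and Rapoport proved in
\cite{MWY}.
\end{Remark}

\end{document}
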